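\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ds}{\text{-}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\yy}{\mathtt{y}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\RL}{RLMax}
\DeclareMathOperator{\rlmax}{rlmax}
\DeclareMathOperator{\lrmax}{lrmax}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mat}{mat}

\title{Semi-Baxter numbers and the Wilf classification\\ of vincular patterns of length four}
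\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of vincular patterns of length four up to Wilf equivalence has been reduced to two conjectures. One says that $14\ds2\ds3$ and $3\ds2\ds14$ belong to the class of $2\ds14\ds3$ and $2\ds41\ds3$, whose avoiders are counted by the semi-Baxter numbers. The other says that $13\ds24$ is equivalent to $24\ds13$. We prove both, each in a refined form. The main step is a symmetry between two statistics. We obtain it by writing their joint generating function as a sum over sequences of two-letter blocks, and then switching the letters within each block.
\end{abstract}

\section{Introduction}

\subsection{Vincular patterns}

We write $\S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, in one-line notation. A {\em vincular pattern} of length $k$ is an element of $\S_k$ that has been cut into {\em parts} by placing dashes between some of its letters. An {\em occurrence} of a pattern $p$ in $\pi\in\S_n$ is a subsequence of $\pi$ in the same relative order as $p$, in which the entries that correspond to each part are adjacent in $\pi$. If there is no occurrence, then $\pi$ {\em avoids} $p$. For example, $25143$ avoids $14\ds2\ds3$, but its subsequence $2143$ is an occurrence of $2\ds14\ds3$. A pattern with all possible dashes is called {\em classical}, and we omit the dashes when we say that a pattern is classical.

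Let $\Av_n(p)$ be the set of permutations in $\S_n$ that avoid $p$. Two patterns are {\em Wilf equivalent}, written $p\equiv p'$, if $|\Av_n(p)|=|\Av_n(p')|$ for all $n$. Every pattern is equivalent to its reversal, and also to its complement, which is obtained by replacing each letter $i$ with $k+1-i$.

Vincular patterns were introduced by Babson and Steingr\'imsson~\cite{BS}, and Claesson~\cite{Cl} classified those of length three with one dash. For length four, a number of equivalences were suggested by the computations of Baxter and Pudwell~\cite{BP}. Work of Kasraoui~\cite{Ka} and of Baxter and Shattuck~\cite{BSh} brought the classification close to completion, and the pattern $23\ds1\ds4$ was treated very recently in~\cite{PC}. That paper lists the following as the equivalences that remain unproved.

\begin{conjecture}[{\cite[Conj.~6.1]{PC}}]\label{conj}
\leavevmode
\begin{enumerate}[(i)]
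\item $2\ds14\ds3\equiv2\ds41\ds3\equiv14\ds2\ds3\equiv3\ds2\ds14$.
\item $13\ds24\equiv24\ds13$.
\end{enumerate}
\end{conjecture}

The core of part (i), that $14\ds2\ds3$ belongs with the first two patterns, goes back to Baxter and Shattuck~\cite{BSh}. Those two patterns are well understood. Their avoiders, called {\em plane permutations} and {\em semi-Baxter permutations} respectively, were enumerated by Bouvel, Guerrini, Rechnitzer and Rinaldi.

\begin{theorem}[\cite{BGRR}]\label{thm:BGRR}
For $n\ge1$, we have $|\Av_n(2\ds14\ds3)|=|\Av_n(2\ds41\ds3)|=SB_n$, where $SB_0=0$, $SB_1=1$, and
$$(n+3)(n+4)\,SB_n=(11n^2+11n-6)\,SB_{n-1}+(n-2)(n-3)\,SB_{n-2}\qquad(n\ge2).$$
\end{theorem}

The numbers $SB_n$, which begin $1,2,6,23,104,530$, are the {\em semi-Baxter numbers}. The purpose of this paper is to prove Conjecture~\ref{conj}.

\subsection{Switching blocks}

In his work on canon permutations, Elizalde~\cite{El} compares descent statistics that differ by the exchange of two consecutive labels $r$ and $s$. He cuts a word into blocks of the form $r^as^b$ and replaces each block with $s^br^a$, keeping the cutting points in place. This local switch compensates for the exchange of the labels.

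A similar switch appears in our proof of part (i) of the conjecture. The natural generating trees for $14\ds2\ds3$ and $2\ds14\ds3$ are not isomorphic, but they differ only in which of two statistics controls the growth. No blocks are visible in the permutations themselves. They appear once the joint generating function of the two statistics has been put in a normal form, and then switching every block exchanges the statistics. Part (ii) is easier, and it follows by rearranging the blocks of a permutation while leaving each block intact.

\section{Insertion histories}

\subsection{Free entries}

We grow permutations by inserting a new largest entry. This is the method of generating trees, which also underlies the proof of Theorem~\ref{thm:BGRR}. It is convenient to treat six patterns together. The {\em base} of each one is the classical pattern $q$ that remains when the letter $4$ is deleted.
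\begin{center}
\begin{tabular}{c|c|c|c}
base $q$ & $123$ & $132$ & $213$\\ \hline
patterns $p$ & $14\ds2\ds3$, \ $41\ds2\ds3$ & $14\ds3\ds2$, \ $41\ds3\ds2$ & $2\ds14\ds3$, \ $2\ds41\ds3$
\end{tabular}
\end{center}

Fix one of these patterns $p$, with base $q$. An entry of a permutation $\pi$ is {\em free} if it is not the smallest entry of any occurrence of $q$. Let $\varphi(\pi)$ be the subsequence of free entries of $\pi$.

An entry of a sequence is a {\em right-to-left maximum} if no larger entry lies to its right. Denote by $\RL(\pi)$ the set of values of these entries, and let $\rlmax(\pi)=|\RL(\pi)|$. Left-to-right maxima and their number $\lrmax(\pi)$ are defined in the same way. In each of the three bases the letter $3$ lies to the right of the letter $1$. Hence right-to-left maxima are free, and
\begin{equation}\label{eq:RLphi}
\RL(\pi)=\RL(\varphi(\pi)).
\end{equation}

\begin{lemma}\label{lem:insert}
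Let $p$ be one of the six patterns above, and let $q$ be its base.
\begin{enumerate}[(a)]
\item Deleting $n+1$ from a permutation in $\Av_{n+1}(p)$ gives a permutation in $\Av_n(p)$.
\item Let $\pi\in\Av_n(p)$. For each factorization $\varphi(\pi)=\alpha\beta$, there is exactly one way to insert $n+1$ in $\pi$, to the right of the entries of $\alpha$ and to the left of those of $\beta$, so that the resulting permutation $\pi'$ avoids $p$.
\item This permutation satisfies $\varphi(\pi')=\alpha^*\,(n+1)\,\beta$, where $\alpha^*$ is the subsequence of $\alpha$ formed by
$$\begin{cases}
\text{the right-to-left maxima of $\alpha$}&\text{if }q=123,\\
\text{the entries that exceed all the entries of $\beta$}&\text{if }q=132,\\
\text{the left-to-right maxima of $\alpha$}&\text{if }q=213.
\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
If the deletion in (a) creates an occurrence of $p$, then the entries that play the roles of $1$ and $4$ are the two former neighbors of $n+1$. Replacing the larger of them with $n+1$ gives an occurrence in the original permutation, which is impossible.

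For (b), any occurrence created by the insertion uses $n+1$ in the role of $4$. Suppose that $p$ has the part $14$. Then an occurrence is created if and only if $n+1$ has a left neighbor and this neighbor is not free in $\pi$. The allowed positions are therefore the far left and the positions immediately after the free entries, and there is one of these for each factorization. If $p$ has the part $41$, the allowed positions are the far right and the positions immediately before the free entries, and the conclusion is the same.

For (c), the entry $n+1$ is free in $\pi'$, and entries that are not free in $\pi$ are not free in $\pi'$. A free entry $a$ of $\pi$ ceases to be free exactly when it is the smallest entry of an occurrence of $q$ that uses $n+1$. This means that $a$ belongs to $\alpha$, and that some entry $b$ of $\pi$ with $b>a$ lies between $a$ and $n+1$ (if $q=123$), to the right of $n+1$ (if $q=132$), or to the left of $a$ (if $q=213$).

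It remains to see that $b$ can be chosen to be free in $\pi$. In the first two cases this is automatic, because an occurrence of $q$ starting at $b$ would give one starting at $a$. In the third case we take $b$ to be the largest entry to the left of $a$. It is free because it is a left-to-right maximum.
\end{proof}

The rule in part (c) depends only on $q$. By induction on $n$, two patterns $p,p'$ with the same base admit a bijection $\Av_n(p)\to\Av_n(p')$ that preserves $\varphi$. In particular,
\begin{equation}\label{eq:easy}
3\ds2\ds14\equiv14\ds3\ds2\equiv41\ds3\ds2\equiv14\ds2\ds3,
\end{equation}
where the first step is a reverse-complement and the last one is a complement. We claim no novelty for these equivalences; see~\cite{BSh,BGRR} for results of this kind. The real problem is to compare the bases $123$ and $213$.

\subsection{Histories and their statistics}

From now on $q\in\{123,213\}$. For these two bases $\alpha^*$ depends only on $\alpha$, and so $\sigma^*$ makes sense for any sequence $\sigma$ of distinct numbers. It is decreasing if $q=123$ and increasing if $q=213$. We will need to start the insertion process from any such monotone sequence.

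\begin{definition}
Let $i\ge0$, and let $\sigma_0$ be $i\cdots21$ if $q=123$, and $12\cdots i$ if $q=213$. A {\em $q$-history from $i$} is a sequence $h=(c_1,\dots,c_m)$ of nonnegative integers for which the following steps can be carried out. For $s=1,\dots,m$, write $\sigma_{s-1}=\alpha\beta$ with $\beta$ of length $c_s$, and set
$$\sigma_s=\alpha^*\,(i+s)\,\beta.$$
We call $|h|=m$ the {\em length} of $h$ and $\sigma_m$ its {\em final state}. Entries larger than $i$ are {\em new}, and the others are {\em old}. We define the following statistics, the last two only when $m\ge1$.
\begin{itemize}
\item The {\em reduced length} $\lambda(h)$ is the length of $\sigma_m^*$.
\item $\head(h)$ is the position of the largest entry of $\sigma_m$.
\item $\tail(h)$ is the number of old entries of $\sigma_m$ that lie to the right of all its new entries, plus the number of new entries that are right-to-left maxima of $\sigma_m$.
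\end{itemize}
\end{definition}

By Lemma~\ref{lem:insert}, if $p$ has base $q$, then $\Av_n(p)$ is in bijection with the $q$-histories of length $n$ from $0$, and the history of $\pi$ has final state $\varphi(\pi)$. For example, $251463\in\Av_6(14\ds2\ds3)$ has history $(0,1,0,1,3,1)$, with successive states
$$1,\quad 21,\quad 213,\quad 2143,\quad 25143,\quad 5463.$$
Its head is $3$ and its tail is $2$.

The two rules do not give isomorphic trees. When $q=123$, the four states that can follow $231$ have lengths $4,4,3,3$, and no state behaves in this way when $q=213$.

The empty history from $i$ has reduced length $i$. For a nonempty history,
\begin{equation}\label{eq:lambda}
\lambda(h)=\begin{cases}\tail(h)&\text{if }q=123,\\ \head(h)&\text{if }q=213.\end{cases}
\end{equation}
Indeed, if $q=123$, the old entries at the end of $\sigma_m$ are decreasing, so $\tail(h)$ counts all the right-to-left maxima of $\sigma_m$. If $q=213$, the entries before the largest one are increasing, so $\head(h)$ counts the left-to-right maxima.

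The next decomposition has the same form for both bases.

\begin{lemma}\label{lem:decomp}
The nonempty $q$-histories $h$ from $i$ are in bijection with the tuples $(a_1,h_1,\dots,a_b,h_b)$, where $b\ge1$ and, setting $j_0=i$, for each $s\in[b]$,
$$0\le a_s\le j_{s-1},\qquad h_s\text{ is a $q$-history from }j_{s-1}-a_s,\qquad j_s=\lambda(h_s).$$
Under this bijection,
$$|h|=\sum_{s=1}^b(|h_s|+1),\qquad\head(h)=j_b+1,\qquad\tail(h)=a_1+b,$$
and the new right-to-left maxima of the final state of $h$ are the numbers $i+\sum_{u=1}^s(|h_u|+1)$ for $s\in[b]$.
\end{lemma}

\begin{proof}
Let $h=(c_1,\dots,c_m)$. Let $a_1$ be the smallest of its terms, and let $c_r$ be the last term equal to $a_1$. Then $a_1\le c_1\le i$, and the last $a_1$ entries of $\sigma_0$ form a suffix $\gamma$ of every state. The rule for a step depends only on the relative order of the entries to the left of the insertion. Ignoring $\gamma$, we see that
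$$h_1=(c_1-a_1,\dots,c_{r-1}-a_1)$$
is a history from $i-a_1$.

Step $r$ inserts $v=i+r$ immediately before $\gamma$. It produces the state $\mu\,v\,\gamma$, where $\mu$ has length $j_1=\lambda(h_1)$ and is monotone in the direction prescribed by $q$. All the later insertions are to the left of $v$, and so
$$h'=(c_{r+1}-a_1-1,\dots,c_m-a_1-1)$$
is a history from $j_1$. Conversely, every choice of $a_1$, $h_1$ and $h'$ arises from exactly one $h$.

The final state of $h$ is $\sigma'v\gamma$, where $\sigma'$ has the same relative order as the final state of $h'$. The entries of $\sigma'$ that are old for $h'$ are smaller than $v$, and those that are new for $h'$ are larger than $v$. Thus exactly $a_1$ old entries lie to the right of all the new ones, and the new right-to-left maxima are $v$ together with those coming from $h'$. The head of $h$ is $j_1+1$ if $h'$ is empty, and it is $\head(h')$ otherwise. The lemma follows by induction on $|h|$.
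\end{proof}

In the example above, $b=2$, $a_1=a_2=0$, $h_1=(0,1)$, $h_2=(0,2)$, and $j_1=j_2=2$.

\section{Main results}

Our first theorem proves Conjecture~\ref{conj}(i) and refines it by the set of right-to-left maxima.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and $S\subseteq[n]$, the number
$$|\{\pi\in\Av_n(p):\RL(\pi)=S\}|$$
is the same for $p=14\ds2\ds3$, $p=2\ds14\ds3$ and $p=2\ds41\ds3$. Consequently,
$$|\Av_n(14\ds2\ds3)|=|\Av_n(3\ds2\ds14)|=SB_n.$$
\end{theorem}

The second statement follows from the first by equation~\eqref{eq:easy} and Theorem~\ref{thm:BGRR}. Let $e^q(i,j,m)$ be the number of $q$-histories from $i$ with reduced length $j$ and length $m$. Write $S=\{v_1<\dots<v_b\}$, where we may assume that $v_b=n$, and put $v_0=j_0=0$. By equation~\eqref{eq:RLphi} and Lemma~\ref{lem:decomp}, the number in the theorem equals
$$\sum\ \prod_{s=1}^b e^q(j_{s-1}-a_s,\ j_s,\ v_s-v_{s-1}-1),$$
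where $q$ is the base of $p$, and the sum is over all $j_1,\dots,j_b\ge0$ and all $a_1,\dots,a_b$ with $0\le a_s\le j_{s-1}$. So Theorem~\ref{thm:main} is a consequence of the following statement, whose proof occupies Sections~\ref{sec:matrices} and~\ref{sec:switch}.

\begin{proposition}\label{prop:E}
For all $i,j,m\ge0$, we have $e^{123}(i,j,m)=e^{213}(i,j,m)$.
\end{proposition}

Our second theorem applies to patterns of any length. Say that two parts of a pattern {\em interlock} if each of them has a letter larger than some letter of the other. Let $\Occ_p(\pi)$ be the collection of those subsets of $[n]$ that are the set of values of an occurrence of $p$ in $\pi$.

\begin{theorem}\label{thm:reverse}
Let $p=p_1\ds p_2\ds\cdots\ds p_k$ be a vincular pattern whose parts are increasing, and suppose that $p_i$ and $p_{i+1}$ interlock for all $i<k$. Let $\bar p=p_k\ds\cdots\ds p_2\ds p_1$. Then the set-valued statistics $\Occ_p$ and $\Occ_{\bar p}$ have the same distribution on $\S_n$, for every $n$.
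\end{theorem}

This is proved in Section~\ref{sec:reverse}. Taking $p=13\ds24$, we find that $13\ds24$ and $24\ds13$ have the same distribution of the number of occurrences, and in particular the same number of avoiders.

\begin{corollary}
Conjecture~\ref{conj} is true.
\end{corollary}

Together with the earlier results collected in~\cite[Table~1]{PC}, this completes the Wilf classification of vincular patterns of length four.

\section{The block arguments}

By equation~\eqref{eq:lambda}, the two bases differ in whether the reduced length is given by the head or by the tail. In Section~\ref{sec:matrices} we turn this observation into two matrix equations. In Section~\ref{sec:switch} we show that head and tail have a symmetric joint distribution when $q=123$, so that the two equations have the same solution.

\subsection{Two matrix equations}\label{sec:matrices}

Our matrices have rows and columns indexed by $0,1,2,\dots$ and entries in $\mathbb Z[x,y][[t]]$. We require that, for each $d$, every row has only finitely many entries with a nonzero coefficient of $t^d$. Such matrices form an associative ring, which acts on all column vectors. If $A$ is divisible by $t$, then $1-A$ has inverse $\sum_{b\ge0}A^b$.

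Let $\varepsilon_0,\varepsilon_1,\dots$ be the unit column vectors. Let $N$ be the matrix with $N\varepsilon_j=\varepsilon_{j+1}$, so that its nonzero entries are $N_{i,i-1}=1$. Then $(1-xN)^{-1}=\sum_{a\ge0}x^aN^a$ is lower triangular. Set
$$L=(1-N)^{-1},\qquad v(x)=(1-xN)^{-1}\varepsilon_0=\sum_{j\ge0}x^j\varepsilon_j.$$

Define the matrix $E^q$ by
$$E^q_{ij}=\sum_{m\ge0}e^q(i,j,m)\,t^{m+1}.$$
It belongs to our ring, since $e^q(i,j,m)=0$ for $j>i+m$. For any matrix $E$ divisible by $t$, define the column vector
\begin{equation}\label{eq:Phi}
\Phi_E(x,y)=xy\,(1-yN)^{-1}(1-yEL)^{-1}E\,v(x).
\end{equation}

\begin{lemma}\label{lem:eqs}
Entry $i$ of $\Phi_{E^q}(x,y)$ equals $\sum_ht^{|h|}x^{\head(h)}y^{\tail(h)}$, where $h$ ranges over the nonempty $q$-histories from $i$. Moreover,
\begin{align}
E\,v(x)&=t\,v(x)+t\,\Phi_E(1,x)&&\text{for }E=E^{123},\label{eq:123}\\
E\,v(x)&=t\,v(x)+t\,\Phi_E(x,1)&&\text{for }E=E^{213}.\label{eq:213}
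\end{align}
Equation~\eqref{eq:213} has no other solution $E$ that is divisible by $t$ and has entries in $\mathbb Z[[t]]$.
\end{lemma}

\begin{proof}
Write $E=E^q$ and apply Lemma~\ref{lem:decomp}. The choice of $a_s$ contributes a factor $N^{a_s}$, and the choice of $h_s$ contributes a factor $E$. Summing over $a_2,\dots,a_b$, we see that the generating function is entry $i$ of
$$\sum_{a_1\ge0}\ \sum_{b\ge1}\ y^{a_1+b}\,N^{a_1}(EL)^{b-1}E\ \sum_{j_b\ge0}x^{j_b+1}\varepsilon_{j_b}=\Phi_E(x,y).$$

Entry $i$ of $E\,v(x)$ is the sum of $t^{|h|+1}x^{\lambda(h)}$ over all histories from $i$. The empty history contributes $tx^i$. Evaluating the other terms with equation~\eqref{eq:lambda} gives \eqref{eq:123} and~\eqref{eq:213}.

Finally, $\Phi_E$ modulo $t^d$ depends only on $E$ modulo $t^d$, and $E\,v(x)$ determines $E$. So equation~\eqref{eq:213} determines $E$ modulo $t^{d+1}$ from $E$ modulo $t^d$. Uniqueness follows by induction on $d$.
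\end{proof}

\subsection{Switching within blocks}\label{sec:switch}

Throughout this subsection, $E=E^{123}$. Set
$$M=EL,\qquad \Delta=MN-NM,\qquad T(x)=(1-xN)^{-1}(1-xM)^{-1}.$$
Both $M$ and $\Delta$ are divisible by $t$.

\begin{lemma}\label{lem:relation}
We have
$$\Phi_E(x,y)=txy\,T(y)\,T(x)\,\varepsilon_0\qquad\text{and}\qquad \Delta N=M\Delta.$$
\end{lemma}

\begin{proof}
Since $E\,v(1)=EL\varepsilon_0=M\varepsilon_0$, equation~\eqref{eq:123} can be written as
\begin{equation}\label{eq:ET}
E\,v(x)=t\,(1-xN)^{-1}\Bigl(1+(1-xM)^{-1}xM\Bigr)\varepsilon_0=t\,T(x)\,\varepsilon_0.
\end{equation}
Substituting this in equation~\eqref{eq:Phi} gives the first identity.

The coefficient of $x^j$ in equation~\eqref{eq:ET} is $E\varepsilon_j=t\sum_{a+b=j}N^aM^b\varepsilon_0$. Hence
$$(EN-NE)\,\varepsilon_j=E\varepsilon_{j+1}-NE\varepsilon_j=t\,M^{j+1}\varepsilon_0.$$
Since $L$ commutes with $N$, we have $\Delta=(EN-NE)L$. Using $L\varepsilon_j=\sum_{l\ge j}\varepsilon_l$, we get
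$$\Delta\varepsilon_j=t\sum_{l>j}M^l\varepsilon_0.$$
It follows that $\Delta N\varepsilon_j=\Delta\varepsilon_{j+1}=M\Delta\varepsilon_j$ for all $j$.
\end{proof}

We now put $T(y)T(x)$ in normal form. A {\em block} is a word $\yy^a\xx^b$ with $a,b\ge0$. Let $\W$ be the set of sequences $w=(w_0,w_1,\dots,w_{d+1})$ of blocks $w_s=\yy^{a_s}\xx^{b_s}$, where $d\ge0$. To such a sequence we attach a monomial and a matrix,
\begin{align*}
\wt(w)&=x^{d+b_0+\dots+b_{d+1}}\,y^{d+a_0+\dots+a_{d+1}},\\
\mat(w)&=N^{|w_0|}\,M^{|w_1|}\,\Delta\,M^{|w_2|}\,\Delta\cdots\Delta\,M^{|w_{d+1}|}.
\end{align*}
The matrix has $d$ factors $\Delta$, and it depends only on the lengths $|w_s|=a_s+b_s$ of the blocks.

\begin{lemma}\label{lem:normal}
We have
$$T(y)\,T(x)=\sum_{w\in\W}\wt(w)\,\mat(w).$$
\end{lemma}

\begin{proof}
The sum is well defined. Indeed, row $i$ of $N^a$ vanishes when $a>i$, and $M$ and $\Delta$ are divisible by $t$, so only finitely many $w$ contribute to a given row and power of $t$.

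Let $A=1-xN$, $C=1-yM$ and $U=C^{-1}A^{-1}$, so that
$$T(y)T(x)=(1-yN)^{-1}\,U\,(1-xM)^{-1}.$$
We have $CA=AC+xy\Delta$. Multiplying by $A^{-1}C^{-1}$ on the left and by $C^{-1}A^{-1}$ on the right gives
$$U=A^{-1}C^{-1}+xy\,A^{-1}C^{-1}\Delta\,U.$$
Iterating this identity,
$$U=\sum_{d\ge0}\bigl(xy\,A^{-1}C^{-1}\Delta\bigr)^dA^{-1}C^{-1}
=A^{-1}\sum_{d\ge0}\bigl(xy\,C^{-1}\Delta A^{-1}\bigr)^d\,C^{-1}.$$
By Lemma~\ref{lem:relation}, $(1-xM)\Delta=\Delta A$, and so $\Delta A^{-1}=(1-xM)^{-1}\Delta$. For $Z\in\{N,M\}$, write
$$B(Z)=(1-yZ)^{-1}(1-xZ)^{-1}=\sum_{a,b\ge0}y^ax^bZ^{a+b}.$$
Then
$$T(y)T(x)=B(N)\sum_{d\ge0}\bigl(xy\,B(M)\,\Delta\bigr)^d\,B(M).$$
Each factor $B$ is a sum over one block, and expanding these factors gives the stated formula.
\end{proof}

The factors $\Delta$ now play the role of the fixed cutting points in~\cite{El}.

\begin{proposition}\label{prop:sym}
For $E=E^{123}$, we have $\Phi_E(x,y)=\Phi_E(y,x)$.
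\end{proposition}

\begin{proof}
Given $w\in\W$, switch every block $\yy^a\xx^b$ to $\xx^b\yy^a$, and then exchange the names of the two letters, which turns the block into $\yy^b\xx^a$. This is an involution on $\W$. It preserves the length of each block, and so it preserves $\mat(w)$, while it exchanges $x$ and $y$ in $\wt(w)$. By Lemma~\ref{lem:normal}, $T(y)T(x)=T(x)T(y)$. The result now follows from Lemma~\ref{lem:relation}.
\end{proof}

For example, entry $0$ of $\Phi_E(x,y)$ begins
$$xy\,t+(x^2y+xy^2)\,t^2+(x^2y+xy^2+x^3y+2x^2y^2+xy^3)\,t^3+\cdots.$$

The relation $\Delta N=M\Delta$ says that $M+N$ commutes with $MN$. The commutation of $T(x)$ and $T(y)$ is therefore a two-generator case of the commutation of noncommutative symmetric functions studied by Fomin and Greene~\cite{FG}. The switch above is also a close relative of the involution of Bender and Knuth~\cite{BK}.

\begin{proof}[Proof of Proposition~\ref{prop:E}]
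By Proposition~\ref{prop:sym}, the matrix $E=E^{123}$ satisfies $\Phi_E(1,x)=\Phi_E(x,1)$. Since it is a solution of equation~\eqref{eq:123}, it is also a solution of equation~\eqref{eq:213}. The uniqueness in Lemma~\ref{lem:eqs} gives $E^{123}=E^{213}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Reversing the order of the blocks}\label{sec:reverse}

For Theorem~\ref{thm:reverse} we use the standard technique of marking occurrences. The blocks are now increasing factors of the permutation, and only their order is changed.

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $\ell$ be the length of $p$. Each $\ell$-element set $V\subseteq[n]$ splits as $V_1\sqcup\dots\sqcup V_k$, where $V_i$ consists of the elements whose ranks in $V$ are the letters of $p_i$. We have $V\in\Occ_p(\pi)$ if and only if each $V_i$, written in increasing order, is a factor of $\pi$, and these factors appear in the order $V_1,\dots,V_k$. The same holds for $\bar p$ with the order $V_k,\dots,V_1$.

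By inclusion--exclusion, it suffices to prove that
\begin{equation}\label{eq:marked}
|\{\pi\in\S_n:\V\subseteq\Occ_p(\pi)\}|=|\{\pi\in\S_n:\V\subseteq\Occ_{\bar p}(\pi)\}|
\end{equation}
for every collection $\V$ of $\ell$-element subsets of $[n]$. Draw an arrow $a\to b$ whenever $a<b$ are consecutive elements of $V_i$ for some $V\in\V$ and some $i$. In a permutation counted on either side, $b$ immediately follows $a$ for every arrow $a\to b$. If some value has two different outgoing arrows or two different incoming arrows, then both sides are zero.

Otherwise, the arrows partition $[n]$ into increasing paths, possibly with a single vertex, which we call blocks. The permutations that respect all the arrows are the concatenations of these blocks in an arbitrary order.

For $V\in\V$, each $V_i$ is a factor of some block. Given two disjoint factors of an increasing sequence, one lies entirely below the other. Since $p_i$ and $p_{i+1}$ interlock, it follows that $V_i$ and $V_{i+1}$ belong to different blocks. Thus a concatenation is counted on the left of equation~\eqref{eq:marked} if and only if the block of $V_i$ precedes the block of $V_{i+1}$ for all $V\in\V$ and all $i<k$. It is counted on the right if and only if all these precedences are reversed. Reversing the order of the blocks is a bijection between the two sets.
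\end{proof}

\section{Symmetries}

Neither the plane permutations nor the semi-Baxter permutations are closed under reversal. Nevertheless, our proof shows that their left-to-right and right-to-left maxima are distributed as if they were.

\begin{corollary}
For $p\in\{2\ds14\ds3,\ 2\ds41\ds3\}$ and $n\ge1$, the polynomial
$$\sum_{\pi\in\Av_n(p)}x^{\lrmax(\pi)}y^{\rlmax(\pi)}$$
is symmetric in $x$ and $y$. It is equal to
$$\sum_{\pi\in\Av_n(14\ds2\ds3)}x^{f(\pi)}y^{\rlmax(\pi)},$$
where $f(\pi)$ is the number of entries weakly to the left of $n$ that do not start an increasing subsequence of length three.
\end{corollary}

\begin{proof}
Let $h$ be the history from $0$ that corresponds to $\pi$. There are no old entries, so equation~\eqref{eq:RLphi} gives $\tail(h)=\rlmax(\pi)$ for both bases. If $q=213$, the left-to-right maxima of $\pi$ are free, and equation~\eqref{eq:lambda} gives $\head(h)=\lrmax(\varphi(\pi))=\lrmax(\pi)$. If $q=123$, then $\head(h)=f(\pi)$ by definition.

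By Lemma~\ref{lem:eqs} and Proposition~\ref{prop:E}, both polynomials are the coefficient of $t^n$ in entry $0$ of $\Phi_{E^{123}}(x,y)$. This is symmetric by Proposition~\ref{prop:sym}.
\end{proof}

Our proof of Theorem~\ref{thm:main} passes through the uniqueness statement in Lemma~\ref{lem:eqs}, and so it does not describe a bijection between $\Av_n(14\ds2\ds3)$ and $\Av_n(2\ds14\ds3)$ directly. It would be interesting to have a simple one that preserves the right-to-left maxima.

\end{document}
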